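# Interval Selection in Sliding Windows: A Short Proof and the Optimal Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandru and Konrad showed that a $(11/3+\varepsilon)$-approximately largest set of disjoint intervals among the last $L$ intervals of a stream can be maintained in space $\tilde O(\mathrm{OPT})$. We give a short, self-contained proof of a stronger statement: ratio $3+\varepsilon$ in $O(\mathrm{OPT}/\varepsilon)$ words. A small addition to the algorithm improves the ratio to $5/2+\varepsilon$, which matches their lower bound.

## 1. Introduction

Closed intervals $I_1,I_2,\dots$ of arbitrary lengths arrive one at a time. In the sliding window model [5], the *window* at time $t$ is $W=(I_w,\dots,I_t)$, where $w=\max(1,t-L+1)$. Its intervals are called *active*. Let $\alpha(S)$ denote the largest number of pairwise disjoint intervals in $S$, and put $m=\alpha(W)$. A $c$-approximation algorithm outputs, at every time, at least $m/c$ pairwise disjoint active intervals. We measure space in words, each holding an endpoint or $O(\log L)$ bits.

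**Previous results.** When intervals never expire, Emek, Halldórsson and Rosén [6] gave a $2$-approximation in space linear in the optimum and showed that this ratio is best possible. Cabello and Pérez-Lantero [4] gave a simpler algorithm with the same guarantees. For sliding windows, Alexandru and Konrad [1] proved the following for every constant $\varepsilon>0$.

* **Main theorem of [1].** There is a deterministic $(11/3+\varepsilon)$-approximation algorithm using $\tilde O(m)$ space, where $\tilde O$ hides polylogarithmic factors and the dependence on $\varepsilon$.
* **Lower bound of [1].** Every $(5/2-\varepsilon)$-approximation algorithm, even a randomized one, needs $\Omega(L)$ bits. The hard instances have $m\le5$.

They asked whether the gap can be closed. To our knowledge, no better ratio and no other proof of their main theorem has appeared. The later paper [2] concerns unit intervals arriving in random order.

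**New results.** Let $0<\varepsilon\le1$.

**Theorem 1.** *There is a deterministic $(3+\varepsilon)$-approximation algorithm that at every time uses $O(m/\varepsilon)$ words, where $m$ is the optimum of the current window.*

This implies the main theorem of [1], with a better ratio and without a factor $\log L$ in the space. The proof consists of two lemmas and one counting step (Sections 2–4), and it uses no outside result. Section 5, which is not needed for Theorem 1, closes the gap.

**Theorem 2.** *Theorem 1 holds with $5/2+\varepsilon$ in place of $3+\varepsilon$.*

**What makes the proof simpler.** The proof in [1] places the algorithm of [4] inside a smooth histogram. It attaches two families of auxiliary runs to each run, analyses them in two cases, and balances the result against the solution of the histogram itself.

We read the answer off a single run. That run knows *exactly* the most recent interval inside each of a family of ranges, so if such a range contains an active interval, the run holds one. An optimal solution marks out $m/3$ disjoint ranges that contain active intervals, and almost all of them belong to the family. A crude histogram serves only to keep the run small, and its constants do not affect the limiting ratio.

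**Credit for the ingredients.** Our cores are a simplified form of the virtual intervals of [6]. The rules of ignoring an interval that contains one and of trimming by intersection come from there. Keeping the latest interval in each cell of a fixed grid is the algorithm of [1] for unit intervals. Section 3 uses the pruning rule of Braverman and Ostrovsky [3], analysed by subadditivity as in Krauthgamer and Reitblat [7]. Section 5 represents a set of pairwise intersecting intervals by its two extreme members, as in [4]. The key new observation is Lemma 1(b).

## 2. A single run

A *run* reads the stream from some starting time onward. It maintains a set of pairwise disjoint, nonempty closed intervals called *cores*. Initially the only cores are two sentinels, $\{-\infty\}$ and $\{+\infty\}$. On reading an interval $I$, the run applies one of three rules.

1. If $I$ contains a core, leave the cores unchanged.
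2. Otherwise, if $I$ meets a core, take one such core $K$ (say the leftmost) and replace it by $K\cap I$.
3. Otherwise, add $I$ as a new core.

Thus cores stay disjoint, and they may shrink but never disappear. The *size* $N$ of the run is its number of cores, not counting the sentinels.

For any two cores $K,K'$ with $K$ to the left of $K'$, not necessarily consecutive, their *hull* is
$$\langle K,K'\rangle=[\min K,\ \max K'].$$
We regard hulls as sets of points. Reading $I$ *creates* $H$ if $H$ is a hull just after that step but not just before it.

**Lemma 1.** *Suppose a run has read a nonempty sequence $S$.*

*(a) Every interval of $S$ contains a core.*

*(b) Every hull created by reading an interval $I$ contains $I$.*

*(c) $\alpha(S)\le N\le2\alpha(S)$.*

*Proof.* (a) An interval contains a core just after it is read, and that core can only shrink.

(b) Rule 1 creates no hull. A hull created by rule 3 has $I$ as one of its two end cores. A hull created by rule 2 has $K\cap I$ as an end core, and by symmetry we may assume that it is $\langle K\cap I,K'\rangle$. It differs from $\langle K,K'\rangle$, so its left endpoint is $\min I$. Now $I$ starts to the left of $K'$ and does not contain $K'$, since rule 1 did not apply. Hence $\max I<\max K'$, and the hull contains $I$.

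(c) By (a), disjoint intervals of $S$ contain distinct non-sentinel cores, so $\alpha(S)\le N$. Every hull contains an interval of $S$: this is trivial for the initial hull $[-\infty,+\infty]$ and follows from (b) for the others. Pairing off the $N+2$ cores from left to right gives at least $N/2$ disjoint hulls, so $\alpha(S)\ge N/2$. ∎

**What a run stores.** Fix an integer $d\ge5$. A hull is *short* if it contains at most $d$ cores, counting sentinels. The number of cores inside a fixed set never decreases, so a short hull has been short for as long as it has been a hull. For each short hull $H$, the run stores
$$\operatorname{last}(H)=\text{the most recent interval of $S$ contained in $H$.}$$

To maintain these records on reading $I$, first update the cores and discard the records of sets that are no longer short hulls. Then set $\operatorname{last}(H)=I$ for every short hull $H\supseteq I$. By Lemma 1(b), a short hull that does not contain $I$ was already a hull, hence a short one, before this step. Its record therefore exists and is still correct.

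Each core is the left end of fewer than $d$ short hulls, so a run of size $N\ge1$ occupies $O(dN)$ words.

## 3. The algorithm

The algorithm keeps a list of runs $R_1,R_2,\dots$, oldest first, with starting times $s_1<s_2<\cdots$ and sizes $N_1,N_2,\dots$. The list is renumbered after each deletion. At time $t$ the algorithm does the following.

* **Read.** Append a new run, and feed $I_t$ to all runs.
* **Thin.** While $N_i\le2N_{i+2}$ for some $i$, delete $R_{i+1}$ for the least such $i$.
* **Expire.** While $R_2$ exists and $s_2\le w$, delete $R_1$.
* **Output** a largest disjoint subset of the active input intervals stored by $R_1$.

**Lemma 2.** *At each output, $R_1$ has read all of $W$, $N_1\le10m$, and $\sum_iN_i\le24m$.*

*Proof.* The first run starts at time $1$, and the oldest run is deleted only when its successor has read the whole window. So $s_1\le w$. After Expire, every other run has read only active intervals, so Lemma 1(c) gives $N_i\le2m$ for $i\ge2$. If $s_1=w$, the same bound holds for $N_1$.

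Suppose instead that $s_1<w$. The run started at time $t$ is still present, so $R_2$ exists and $s_1<w<s_2$. These two starting times are not consecutive, so the two runs became neighbours during Thin, at some time $\tau\ge s_2$. At that moment the older run was at most twice the size of the younger. Applying Lemma 1(c) to both gives
$$\alpha(I_{s_1},\dots,I_\tau)\le4\,\alpha(I_{s_2},\dots,I_\tau)\le4m.$$
All intervals after $I_\tau$ are active, so $\alpha(I_{s_1},\dots,I_t)\le4m+m$. Hence $N_1\le10m$.

Finally, Thin ensures that $N_{i+2}<N_i/2$ for all $i$. Summing over odd and even indices separately gives $\sum_iN_i\le2\cdot10m+2\cdot2m$. ∎

The algorithm therefore uses $O(dm)$ words. Times are stored as ages truncated at $L$, so each takes one word. The bound also holds in the middle of an update, because Read adds one run and at most one core per run, while $m$ drops by at most one.

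## 4. Proof of Theorem 1

Fix a time $t$. From now on, cores and hulls are those of $R_1$. Let $O_1,\dots,O_m$ be pairwise disjoint active intervals, listed from left to right. By Lemmas 2 and 1(a), we can choose a core $C_j\subseteq O_j$ for each $j$. Let $C_0=\{-\infty\}$ and $C_{m+1}=\{+\infty\}$, and write $H(i,j)=\langle C_i,C_j\rangle$. We use two facts.

* **(F1)** If $i<k<j$, then $O_k\subseteq H(i,j)$. Indeed, $C_i$ lies to the left of $O_k$ and $C_j$ lies to its right.
* **(F2)** In any family of pairwise disjoint hulls, at most $12m/d$ are not short. Indeed, there are only $N_1+2\le12m$ cores.

The $\lceil m/3\rceil$ hulls
$$H(0,2),\quad H(3,5),\quad H(6,8),\quad\dots$$
are pairwise disjoint, and each contains an active interval by (F1). For each short hull $H$ among them, the most recent interval in $H$ is therefore active, and $R_1$ stores it as $\operatorname{last}(H)$. By (F2), the output has size at least
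$$\frac m3-\frac{12m}{d}=\frac m3\Bigl(1-\frac{36}{d}\Bigr).$$
With $d=\lceil144/\varepsilon\rceil$, the ratio is at most $3/(1-\varepsilon/4)\le3+\varepsilon$, and the space is $O(m/\varepsilon)$ words. ∎

In particular, $d=198$ already gives ratio $11/3$ in $O(m)$ words.

## 5. The optimal ratio

Section 4 finds one interval for every three of the cores $C_j$. We now find two for every five, using $O(1)$ more words per short hull.

A *pair finder* cuts its input sequence greedily into *blocks*. An arriving interval joins the current block if it meets every member of that block, and otherwise starts a new block. For each of the last two blocks, the pair finder keeps a member with the smallest right endpoint and a member with the largest left endpoint. These suffice to decide whether an arriving interval meets every member of the current block.

**Lemma 3.** *If a suffix of the input of a pair finder contains three pairwise disjoint intervals, then the pair finder holds two disjoint intervals from that suffix.*

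*Proof.* The three intervals lie in different blocks, so the suffix contains the last two blocks entirely. The first member of the last block is disjoint from some member of the previous block. Hence the smallest right endpoint in these two blocks is less than their largest left endpoint. The pair finder holds intervals attaining both, and these intervals are disjoint. ∎

We attach a fresh pair finder to each short hull $H$ when $H$ is created, and to the initial hull when the run starts. From then on it receives every arriving interval contained in $H$. It is discarded when $H$ stops being a short hull. Its intervals count as stored by the run. Nothing else changes, so the space remains $O(dm)$. We keep the notation of Section 4.

**Lemma 4.** *If $H=H(i,i+4)$ is short, then $R_1$ stores two disjoint active intervals contained in $H$.*

*Proof.* Suppose that $H(i,i+1)$ was created at some time in $[w,t]$. Then it contains an active interval, by Lemma 1(b). So does $H(i+2,i+4)$, by (F1). These two hulls are disjoint, and they are short because they lie in $H$. Their two records $\operatorname{last}(\cdot)$ are the required intervals. The case in which $H(i+3,i+4)$ was created at some time in $[w,t]$ is symmetric.

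Otherwise, the disjoint sets $H(i,i+1)$ and $H(i+3,i+4)$ have both been hulls ever since just before $I_w$ was read. Throughout this period, $\min H$ was the left endpoint of a core and $\max H$ was the right endpoint of another core, so $H$ was a hull too. Its pair finder has therefore received all active intervals contained in $H$. These form a suffix of its input, and by (F1) they include $O_{i+1},O_{i+2},O_{i+3}$. Lemma 3 now applies. ∎

*Proof of Theorem 2.* Write $m+2=5q+r$ with $0\le r\le4$. Take the $q$ hulls $H(5j,5j+4)$ for $0\le j<q$. If $r\ge3$, take $H(5q,5q+2)$ as well. All these hulls are pairwise disjoint.

Each of the first $q$ hulls, if short, supplies two disjoint stored active intervals by Lemma 4. The extra hull, if present and short, supplies one as in Section 4. If all were short, the total would be $2q$ for $r\le2$ and $2q+1$ for $r\ge3$. In both cases this is at least
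$$2q+\frac{2(r-2)}5=\frac{2m}5.$$
Each hull that is not short reduces the total by at most two. By (F2), the output has size at least
$$\frac{2m}5-\frac{24m}d=\frac{2m}5\Bigl(1-\frac{60}d\Bigr).$$
With $d=\lceil210/\varepsilon\rceil$, the ratio is at most $(5/2)/(1-2\varepsilon/7)\le5/2+\varepsilon$, and the space is $O(m/\varepsilon)$ words. ∎

Together with the lower bound of [1], Theorem 2 shows that $5/2$ is the infimum of the approximation ratios achievable in space $\tilde O(m)$.
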